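\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\A}{\mathsf{a}}
\newcommand{\B}{\mathsf{b}}
\newcommand{\vv}[1]{{\boldsymbol{#1}}}

\title[A symmetry proof of the two-line representation]
{A symmetry proof of the two-line representation for open TASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bryc and Zatitskii that expresses the
steady state of the open totally asymmetric simple exclusion process through a
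reweighted pair of random walks. If one walk is coded by its particles and the
other by its holes, then applying the forward generator to either walk gives the
same result. Stationarity follows because the rows of a generator sum to zero.
The proof starts from the jump rates, keeps the size of the system fixed, and
uses neither the matrix ansatz nor the recursion behind it.
\end{abstract}

\maketitle

\section{Introduction}

In the open totally asymmetric simple exclusion process (TASEP), each of the
sites $1,\dots,N$ is empty or holds one particle, and particles jump to the right
across bonds $k=0,1,\dots,N$. Across bond $0$, a particle enters site $1$, if that
site is empty. Across bond $k$ with $0<k<N$, a particle moves from site $k$ to
site $k+1$, if the latter is empty. Across bond $N$, a particle at site $N$ leaves
the system. These jumps occur at rates
\[
r_0=\alpha>0,\qquad r_1=\dots=r_{N-1}=1,\qquad r_N=\beta>0 .
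\]

The stationary measure was computed in \cite{DEHP} and \cite{SchutzDomany}.
Motivated by the two-layer Gibbs measures of Barraquand, Corwin, and Yang
\cite{BCY}, Bryc and Zatitskii \cite[Theorem 1.1]{BZ} showed that it is a marginal
of an explicit measure on pairs of paths. Their representation gives access to
fluctuations and large deviations \cite{BZ,BNW}, and its extension to the
partially asymmetric process \cite{Bryc} has been applied to the open KPZ
equation \cite{SchmidYang}. The derivations of it that we know of all pass through
the matrix ansatz of \cite{DEHP} or the equivalent recursion in $N$. The purpose
of this note is to obtain it straight from the jump rates, by a symmetry between
the two paths.

We begin with notation. Fix $N\geq1$ and let $\Omega=\{0,1\}^N$ be the set of
configurations $\vv\tau=(\tau_1,\dots,\tau_N)$, where $\tau_j=1$ means that site
$j$ is occupied. Let $Q$ be the generator matrix: $Q(\vv\sigma,\vv\tau)$ is the
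rate of the jump from $\vv\sigma$ to $\vv\tau\neq\vv\sigma$, and the diagonal is
chosen so that
\begin{equation}\label{rows}
\sum_{\vv\tau\in\Omega}Q(\vv\sigma,\vv\tau)=0,\qquad \vv\sigma\in\Omega .
\end{equation}
Every configuration can be emptied, and can be built from the empty one, by
moving one particle at a time, rightmost first. So the chain is irreducible, and
the solutions $f$ of
\begin{equation}\label{stat}
\sum_{\vv\sigma\in\Omega}f(\vv\sigma)\,Q(\vv\sigma,\vv\tau)=0,
\qquad \vv\tau\in\Omega,
\end{equation}
are exactly the multiples of its unique stationary law $\PP_{\mathrm{TASEP}}$.
The height function $k\mapsto\tau_1+\dots+\tau_k$, $0\le k\le N$, identifies
$\Omega$ with the set of paths
\[
\calS=\bigl\{\vv s=(s(0),\dots,s(N)):\ s(0)=0,\
s(j)-s(j-1)\in\{0,1\}\text{ for }1\le j\le N\bigr\},
\]
and we write $\PP_{\mathrm H}$ for its law under $\PP_{\mathrm{TASEP}}$.

Define $\A,\B$ by
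\begin{equation}\label{ab}
\alpha\A=1-\alpha,\qquad \beta\B=1-\beta .
\end{equation}
For $\vv x=(x_0,\dots,x_N)\in\ZZ^{N+1}$ put
\begin{equation}\label{g}
g(\vv x)=\A^{\,x_0-\min\vv x}\;\B^{\,x_N-\min\vv x},
\end{equation}
where $\min\vv x$ is the smallest coordinate and $0^0=1$. For $\A,\B\geq0$, the
\emph{two-line ensemble} is the probability measure
\begin{equation}\label{TLE}
\PP_{\mathrm{TLE}}(\vv s_1,\vv s_2)=\frac1Z\,g(\vv s_1-\vv s_2),
\qquad \vv s_1,\vv s_2\in\calS,
\end{equation}
where $Z\geq g(\vv 0)=1$ is the normalizing constant. We prove the following.

\begin{theorem}[Bryc and Zatitskii \cite{BZ}]\label{thm}
Let $N\geq1$ and $\alpha,\beta\in(0,1]$, that is, $\A,\B\geq0$. Then the first
line of the two-line ensemble is distributed as the stationary height function:
\begin{equation}\label{main}
\PP_{\mathrm H}(\vv s)=\sum_{\vv s'\in\calS}\PP_{\mathrm{TLE}}(\vv s,\vv s'),
\qquad \vv s\in\calS .
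\end{equation}
\end{theorem}

\begin{remark}
For $\A,\B>0$ we have
\[
g(\vv s_1-\vv s_2)=
\B^{\,s_1(N)-s_2(N)}\,(\A\B)^{-\min_{0\le j\le N}\{s_1(j)-s_2(j)\}},
\]
so \eqref{TLE} is the measure of \cite{BZ}, with the uniform factor $4^{-N}$
absorbed into $Z$. The cases $\A=0$ and $\B=0$, which \cite{BZ} adds by
continuity, need no separate treatment here.
\end{remark}

Section \ref{Sec:proof} contains the whole proof. Section \ref{Sec:appl} records
two by-products, and Section \ref{Sec:compare} compares the argument with earlier
ones.

\section{Proof of Theorem \ref{thm}}\label{Sec:proof}

The proof in \cite{BZ} shows by induction on $N$ that the marginal weights solve
a recursion already known to produce the stationary measure. We check
\eqref{stat} directly instead, postponing the sum over the second line to the
last step. Two ingredients are borrowed. Adding terms for the forbidden jumps, so
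that the exclusion rule disappears from the equation, is a device from the
coordinate Bethe ansatz \cite{Schutz97}. Treating a two-line weight as a matrix
whose row sums are the steady state goes back to Lazarescu \cite{Lazarescu}; see
Section \ref{Sec:compare}.

\subsection{The symmetry identity and the proof of Theorem \ref{thm}}
Code the first line by its particles and the second line by its \emph{holes}:
\[
\tau_j=s_1(j)-s_1(j-1),\qquad \eta_j=1-\bigl(s_2(j)-s_2(j-1)\bigr).
\]
This is a bijection from $\calS\times\calS$ onto $\Omega\times\Omega$, under which
$\vv s_1-\vv s_2$ becomes the vector $\vv x=\vv x(\vv\tau,\vv\eta)$ with
\begin{equation}\label{x}
x_0=0,\qquad x_j-x_{j-1}=\tau_j+\eta_j-1,\quad 1\le j\le N .
\end{equation}
The point of this coding is that $\vv x(\vv\tau,\vv\eta)=\vv x(\vv\eta,\vv\tau)$.
Let $W(\vv\tau,\vv\eta)=g(\vv x(\vv\tau,\vv\eta))$, and let
$\vv e_0,\dots,\vv e_N$ be the standard basis of $\ZZ^{N+1}$.

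\begin{lemma}\label{key}
For $\vv\tau,\vv\eta\in\Omega$ and $\vv x=\vv x(\vv\tau,\vv\eta)$,
\begin{equation}\label{identity}
\sum_{\vv\sigma\in\Omega}W(\vv\sigma,\vv\eta)\,Q(\vv\sigma,\vv\tau)
=\sum_{k=0}^N r_k\,g(\vv x+\vv e_k)-N g(\vv x).
\end{equation}
In particular, the left-hand side is symmetric in $\vv\tau$ and $\vv\eta$.
\end{lemma}

\begin{proof}
The left-hand side is $J_0+\dots+J_N$, where $J_k$ is the flow of the weight
$W(\cdot,\vv\eta)$ into $\vv\tau$, minus the flow out of $\vv\tau$, due to jumps
across bond $k$. Set $\tau_0=0$ and $\tau_{N+1}=1$. With this convention, for
every $0\le k\le N$, a jump across bond $k$ can lead to $\vv\tau$ if and only if
$(\tau_k,\tau_{k+1})=(0,1)$. We claim that
\begin{equation}\label{local}
J_k=r_k\,g(\vv x+\vv e_k)-(1+\tau_k-\tau_{k+1})\,g(\vv x).
\end{equation}
Summing over $k$ then gives \eqref{identity}, as
$\sum_{k=0}^N(1+\tau_k-\tau_{k+1})=N$.

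Suppose that $(\tau_k,\tau_{k+1})=(0,1)$, so that there is inflow and no outflow.
Undoing the jump changes $\vv x$ to $\vv x+\vv e_k$ if $k\geq1$, and to
$\vv x+\vv e_0-(1,\dots,1)$ if $k=0$. Since $g$ is unchanged when a constant is
added to all coordinates, $J_k=r_k\,g(\vv x+\vv e_k)$, which is \eqref{local}.

Otherwise there is no inflow, and $\tau_k=1$ or $\tau_{k+1}=0$. By \eqref{x}, the
first case gives $k\geq1$ and $x_{k-1}\le x_k$, and the second gives $k<N$ and
$x_{k+1}\le x_k$. Either way, raising $x_k$ does not change $\min\vv x$. So it
multiplies $g$ by $\A$ if $k=0$, by $\B$ if $k=N$, and by $1$ for all other $k$.
By \eqref{ab}, the terms of \eqref{local} are therefore as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ll|ccc}
 & & J_k & r_k\,g(\vv x+\vv e_k) & 1+\tau_k-\tau_{k+1}\\ \hline
k=0, & \tau_1=0 & -\alpha\,g(\vv x) & (1-\alpha)\,g(\vv x) & 1\\
0<k<N, & \tau_k=\tau_{k+1} & 0 & g(\vv x) & 1\\
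0<k<N, & (\tau_k,\tau_{k+1})=(1,0) & -g(\vv x) & g(\vv x) & 2\\
k=N, & \tau_N=1 & -\beta\,g(\vv x) & (1-\beta)\,g(\vv x) & 1
\end{array}
\]
In each row, \eqref{local} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $f(\vv\tau)=\sum_{\vv\eta}W(\vv\tau,\vv\eta)$. By the symmetry in Lemma
\ref{key} and then by \eqref{rows},
\[
\sum_{\vv\sigma}f(\vv\sigma)\,Q(\vv\sigma,\vv\tau)
=\sum_{\vv\eta}\sum_{\vv\sigma}W(\vv\sigma,\vv\eta)\,Q(\vv\sigma,\vv\tau)
=\sum_{\vv\sigma}W(\vv\sigma,\vv\tau)\sum_{\vv\eta}Q(\vv\sigma,\vv\eta)=0 .
\]
Thus the probability measure $f/Z$ solves \eqref{stat}, so it equals
$\PP_{\mathrm{TASEP}}$. This is \eqref{main}.
\end{proof}

\section{Applications}\label{Sec:appl}

\subsection{Boundary rates larger than one}
When $\alpha>1$ or $\beta>1$, the weight $W$ takes negative values, but its row
sums still give the steady state.

\begin{proposition}
For all $\alpha,\beta>0$, the number $Z=\sum_{\vv\tau}f(\vv\tau)$ is positive and
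$\PP_{\mathrm{TASEP}}=f/Z$.
\end{proposition}

\begin{proof}
The verification of \eqref{stat} did not use the signs of $\A$ and $\B$, so
$f=Z\,\PP_{\mathrm{TASEP}}$. For $\vv\tau=\vv0$ the sequence $\vv x$ is
nonincreasing, so $W(\vv0,\vv\eta)=\A^{\#\{j:\,\eta_j=0\}}$. Hence
$f(\vv0)=(1+\A)^N=\alpha^{-N}>0$, and $Z>0$.
\end{proof}

\subsection{Dynamics on either line}
The symmetry also holds at positive times.

\begin{proposition}
Let $\alpha,\beta\in(0,1]$ and $t\geq0$, and sample $(\vv\tau,\vv\eta)$ from
$W/Z$. Running TASEP for time $t$ on $\vv\tau$ with $\vv\eta$ frozen produces the
same joint law as running it for time $t$ on $\vv\eta$ with $\vv\tau$ frozen.
\end{proposition}

\begin{proof}
Both $W$ and, by Lemma \ref{key}, $Q^{\mathsf T}W$ are symmetric matrices, so
\begin{equation}\label{intertw}
Q^{\mathsf T}W=WQ .
\end{equation}
Therefore $(e^{tQ})^{\mathsf T}W=We^{tQ}$. Divided by $Z$, these two matrices are
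the two joint laws.
\end{proof}

Relations of the form \eqref{intertw} are called reverse dualities by Sch\"utz
\cite{Schutz23}, who found one between the open exclusion process with special
parameters and an exclusion process with closed boundaries.

\section{Comparison with previous proofs}\label{Sec:compare}

The proof in \cite{BZ} has two stages. The first is the quoted theorem that the
solution of the basic weight equations, or equivalently a matrix product, is
stationary \cite{DEHP,Brak}. The second is the verification of three recursions
for $f$, each by deleting a site and re-indexing the paths. The proof in
\cite{Bryc} follows the same plan for the partially asymmetric process. As noted
in \cite{BZ}, one can also start from the matrix product computation in
\cite[Section 2.3]{BLD}, valid for $\A\B<1$, and continue analytically as in
\cite[Remark 1.9]{BCY}. Lemma \ref{key} replaces both stages at once. Its
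telescoping sum plays the role of the cancellation in \cite{DEHP}, but it involves
only the function \eqref{g} at a single value of $N$.

The closest earlier argument is due to Lazarescu \cite{Lazarescu}. He writes the
matrices of \cite{DEHP} as $D=1+d$ and $E=1+e$ and builds from them a transfer
matrix $U$, indexed by pairs of configurations, whose row sums are the matrix
products. For TASEP, $de=1$, and $e$ and $d$ act on the left and right boundary
vectors as $\A$ and $\B$, respectively. Cancelling the factors $de$ shows that,
without the current-counting deformation, the entries of $U$ are the
probabilities \eqref{TLE}. He rederives stationarity by proving, with auxiliary
``hat'' matrices, that the product of $U$ with a second transfer matrix commutes
with the generator; see also \cite{LP}. Relation \eqref{intertw} is of the same
kind, and his construction covers much more than TASEP. What we add is the scalar
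formula \eqref{identity}, and the observation that its symmetry under exchange of
the lines is enough for stationarity. No operator algebra, representation of it,
or second transfer matrix is needed.

Finally, Duchi and Schaeffer \cite{DS} also avoid the matrix ansatz, by a
bijective construction of a Markov chain on two rows. Their weights differ from
\eqref{TLE} unless $\A=\B=0$; see the comparison in \cite{Bryc}.

\end{document}
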